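\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak g_{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

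\title[Norm-squared of the momentum map along complexified orbits]{Norm-squared of the momentum map along complexified orbits: positivity without self-adjointness and the Morse index without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diez and Ratiu proved, under four analytic assumptions, that the Hessian of the norm-squared of an equivariant momentum map on a Fr\'echet manifold is positive semi-definite along the complexified orbit of a critical point. We show that a weak form of one of them suffices: the momentum at the critical point has to generate a flow on the Lie algebra. Under this assumption we compute the Hessian in terms of the Lichnerowicz operator, find its kernel and a sharp lower bound, and decompose complex stabilizers of any dimension. For Lie algebra actions without such a flow, positivity can fail. For non-equivariant momentum maps we bound the Morse index along the complexified orbit, and we determine it exactly in the elliptic case. For the full symplectomorphism group acting on compatible almost complex structures, this index is always zero or infinite.
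\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yang--Mills connections and extremal K\"ahler metrics are critical points of the norm-squared $\|J\|^2$ of a momentum map $J$. For a compact group acting on a projective manifold, Kirwan \cite{Ki} and Ness \cite{Nes} showed that a critical point minimizes $\|J\|^2$ on its complexified orbit. The corresponding second-order statements in the two infinite-dimensional examples go back to Atiyah and Bott \cite{AB} and to Calabi \cite{Ca}. The role of the momentum map in Calabi's argument was clarified by X.~Wang \cite{WaX} and L.~Wang \cite{WaL}, and He and Zheng \cite{HZ} treated almost K\"ahler metrics.

A general theorem on Fr\'echet manifolds is due to Diez and Ratiu \cite[\S4]{DR}. Let $G$ act with an $\ad$-equivariant momentum map $J\colon M\to\g$, and let $m$ be a critical point at which a compatible almost complex structure $j$ is invariant under the stabilizer. They prove that the Hessian is positive semi-definite on $\gc\cdot m=\g\cdot m+j(\g\cdot m)$, provided that
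\begin{enumerate}
\item $G$ has a smooth exponential map,
\item $G_m$ is a Lie subgroup,
\item the isotropy representation has a $\g_m$-valued momentum map, and
\item the Calabi operators are essentially self-adjoint.
\end{enumerate}
They also decompose the complex stabilizer when it is finite-dimensional. For non-equivariant momentum maps, which occur in their two main applications, they compute the Hessian but do not determine its sign. The sequel \cite{DFR} studies the convexity of the Kempf--Ness function along geodesics. For convex functions of $J$, stabilizer decompositions were proved in finite dimensions by Lee, Sturm and Wang \cite{LSW} and by Biliotti, Minuzzo and Podest\`a \cite{BMP}.

We remove assumptions (2), (3) and (4). From (1) we keep only that $\ad_\mu$, where $\mu=J(m)$, generates a flow on $\g$. The conclusion also becomes stronger. Theorem~\ref{thm:main} gives, for $X\in\gc\cdot m$,
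\[
\tfrac12\Hess_m\|J\|^2(X)=\|\Lambda^{1/2}u(X)\|^2,\qquad \|u(X)\|=\dist(X,\g\cdot m),
\]
where $\Lambda$ is the Friedrichs extension of the Lichnerowicz operator, taken with positive sign, and $u(X)$ is orthogonal to $\ker\Lambda$. Hence the Hessian vanishes exactly on the closure of $\g\cdot m$, and a spectral gap of $\Lambda$ is inherited by the Hessian with the same constant. The same analysis decomposes infinite-dimensional stabilizers (Theorem~\ref{thm:stab}). Positivity extends to invariant convex functions of $J$ (Corollary~\ref{cor:convex}), an extension anticipated in \cite[\S5]{DR}. The remaining assumption cannot be omitted for Lie algebra actions (Theorem~\ref{thm:counter}).

We then give up equivariance. Its failure at $m$ is measured by
\[
E\xi=T_mJ(\xi\cdot m)+[\mu,\xi],\qquad \Delta(\xi)=\kappa(E\xi,[\mu,\xi]),
\]
where $\kappa$ is the inner product on $\g$. The Morse index along $\gc\cdot m$ is at most the index of $-\Delta$. Under hypotheses of elliptic type it equals the index of $-\Delta$ plus an explicit form of finite rank (Theorem~\ref{thm:index}). This is a necessary and sufficient criterion for positivity. It settles the question for the $j_0$-extremal metrics introduced in \cite{DR}: the Hessian is non-negative if the harmonic part of the momentum vanishes, and it has infinite index otherwise (Theorem~\ref{thm:kaehler}).

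The idea behind the positivity is classical. In \cite{AB,Ki,Nes}, the complexified algebra is the sum of $\g$ and a parabolic subalgebra defined by $\mu$. This splitting need not exist in infinite dimensions, but an approximate Hilbert transform along the flow of $\mu$ can replace it. The description of a real subspace used in Theorem~\ref{thm:main} is akin to that of Rieffel and van Daele \cite{RvD}, and the counterexample is in the spirit of Nelson's non-integrable representations \cite{Nel}.

Our results are local, and we make no claim about global minima. The counterexample is a Lie algebra action. It does not decide the case of a Lie group in which $\mu$ generates no one-parameter subgroup; see \cite{HS} for a Lie group without exponential map on a complete locally convex space.

\subsection*{Organization of the paper}
Section~\ref{sec:flow} sets up the flow and the Hilbert transform. Section~\ref{sec:stab} studies the joint spectrum of the Lichnerowicz operator and $\ad_\mu$ and applies it to the stabilizer. Section~\ref{sec:hess} contains the results on the Hessian. Sections~\ref{sec:kaehler} and~\ref{sec:ym} give applications to K\"ahler geometry and to Yang--Mills connections. The appendix lists our conventions and the facts from spectral theory that we use.

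\section{The flow generated by the momentum at a critical point}\label{sec:flow}

Let $\g$ be a Fr\'echet Lie algebra acting smoothly on a weak symplectic Fr\'echet manifold $(M,\omega)$. Let $\kappa$ be a continuous inner product on $\g$, not assumed invariant. Let $J\colon M\to\g$ be a smooth momentum map, not assumed equivariant:
\begin{equation}\label{eq:mom}
\kappa(T_xJ(X),\xi)=\omega_x(X,\xi\cdot x).
\end{equation}
Fix a critical point $m$ of $\|J\|^2$, and put $\mu=J(m)$ and $J'=T_mJ$. By \eqref{eq:mom}, $\mu\cdot m=0$. Fix a complex structure $j$ on $T_mM$ compatible with $\omega_m$. We regard $T_mM$ as a complex pre-Hilbert space, with $i=j$ and Hermitian product $h$.

Let $S\colon T_mM\to T_mM$ be the derivative of the vector field $x\mapsto\mu\cdot x$ at its zero $m$. The bracket relation of the action gives $S(\xi\cdot m)=[\mu,\xi]\cdot m$. Differentiating \eqref{eq:mom} for $\xi=\mu$ in a chart shows that
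\[
Q(X,Y)=\omega(X,SY)
\]
is the Hessian of $\kappa(J,\mu)$ at $m$. In particular, $Q$ is symmetric, and
\begin{equation}\label{eq:Q}
Q(X,\xi\cdot m)=\kappa(J'X,[\mu,\xi]).
\end{equation}
Since $\|J\|^2=\|J-\mu\|^2+2\kappa(J,\mu)-\|\mu\|^2$, we have
\begin{equation}\label{eq:q}
q(X):=\tfrac12\Hess_m\|J\|^2(X)=\|J'X\|^2+Q(X).
\end{equation}
This is the Hessian formula of \cite{DR}; the derivation above needs none of (1)--(4).

Except in Section~\ref{sec:counter}, we make two standing assumptions.
\begin{itemize}
\item[(I)] $S$ commutes with $j$.
\item[(F)] There is a one-parameter group $(\alpha_t)$ of continuous linear maps of $\g$ such that $\frac{d}{dt}\alpha_t\xi=[\mu,\alpha_t\xi]$ for all $\xi\in\g$.
\end{itemize}
Condition (I) says that $j$ is invariant under $\mu$, and it makes $S$ skew-Hermitian. Condition (F) holds with $\alpha_t=\operatorname{Ad}_{\exp t\mu}$ if $\g$ is the Lie algebra of a Lie group with an exponential map. Thus both follow from the hypotheses of \cite{DR}.

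Define $E$ and $\Delta$ as in the introduction. We say that $J$ is \emph{equivariant at $m$} if $E=0$. Every $\ad$-equivariant momentum map has this property.

\begin{lemma}\label{lem:square}
For all $Y\in T_mM$ and $\xi\in\g$,
\[
q(Y+\xi\cdot m)=\|J'Y+E\xi\|^2+Q(Y)-\Delta(\xi).
\]
\end{lemma}

\begin{proof}
Put $w=J'(Y+\xi\cdot m)$. By \eqref{eq:Q} and \eqref{eq:q}, the left side is
\[
\|w\|^2+2\kappa(w,[\mu,\xi])+Q(Y)-\kappa(J'(\xi\cdot m),[\mu,\xi]).
\]
Add and subtract $\|[\mu,\xi]\|^2$.
\end{proof}

Let $\cO$ be the Hilbert completion of $\gc\cdot m$. For $\zeta\in\gc$, the curve $(\alpha_t\zeta)\cdot m$ solves $\dot X=SX$, so it has constant norm. Therefore
\[
U_t(\zeta\cdot m)=(\alpha_t\zeta)\cdot m
\]
defines a strongly continuous unitary group $U_t=e^{itP}$ on $\cO$. The space $\gc\cdot m$ is a core for $P$, and on it $S=iP$ and $Q(X)=h(PX,X)$. If $\nu_X$ is the spectral measure of $X\in\gc\cdot m$, then $Q=Q_+-Q_-$ with
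\[
Q_\pm(X)=\int_{\pm\lambda>0}|\lambda|\,d\nu_X(\lambda).
\]
The next lemma says that, modulo the real orbit, the negative part $Q_-$ is negligible.

\begin{lemma}\label{lem:hilbert}
Let $V\subset\gc\cdot m$ be a finite-dimensional real subspace and $\varepsilon>0$. There is a linear map $V\to\g$, $X\mapsto\xi(X)$, such that
\[
Q_-\bigl(X-\xi(X)\cdot m\bigr)\le\varepsilon\|X\|^2\qquad\text{for all }X\in V.
\]
\end{lemma}

\begin{proof}
As $Q_-^{1/2}$ is a seminorm, it suffices to treat each vector of a basis separately. Write $X=\xi_0\cdot m+iw$ with $w\in\g\cdot m$. The measure $(1+|\lambda|)\nu_w$ is finite. Choose trigonometric polynomials $s_n$ converging to $\operatorname{sign}\lambda$ in $L^2$ of the sum of this measure and its reflection. Taking real and odd parts, we may assume that each $s_n$ has the form $\sum_kc_k\sin(t_k\lambda)$ with $c_k\in\R$. Then
\[
is_n(P)w=\tfrac12\sum_kc_k(U_{t_k}-U_{-t_k})w\in\g\cdot m.
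\]
So $X$ is congruent to $i(1+s_n(P))w$ modulo $\g\cdot m$. The value of $Q_-$ on this vector is $\int_{\lambda<0}|\lambda|(1+s_n)^2\,d\nu_w$, which tends to zero.
\end{proof}

\section{Structure of the stabilizer algebra of the complexified action}\label{sec:stab}

Following \cite{DR}, define the Lichnerowicz operator $L$, the operator $Z$ and the Calabi operator $C^+$ by
\[
L\xi=J'(j(\xi\cdot m)),\qquad Z\xi=J'(\xi\cdot m),\qquad C^+=L+iZ.
\]
Write $\langle\cdot,\cdot\rangle$ for the Hermitian extension of $\kappa$. By \eqref{eq:mom}, for $\zeta,\gamma\in\gc$,
\begin{equation}\label{eq:calabi}
\langle C^+\zeta,\gamma\rangle=-h(\zeta\cdot m,\gamma\cdot m),\qquad J'(\zeta\cdot m)=\Im C^+\zeta .
\end{equation}
The kernel of $C^+$ is the complex stabilizer $\mathfrak s=\{\zeta\in\gc:\zeta\cdot m=0\}$. It is closed and invariant under $\alpha_t$. Put
\[
\mathfrak k_\lambda=\{\zeta\in\mathfrak s: i[\mu,\zeta]=\lambda\zeta\}.
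\]

In the rest of this section we assume $E=0$. Then $\ad_\mu=-Z$ is skew-symmetric. Hence $\alpha_t$ extends to a unitary group $e^{itD}$ on the Hilbert completion $\hat\g_\C$ of $\gc$, with $iD=\ad_\mu$ on $\gc$. The form $\kappa(-L\xi,\xi)=\|\xi\cdot m\|^2$ is non-negative and invariant under $\alpha_t$. So the Friedrichs extension $\Lambda$ of $-L$ commutes with $e^{itD}$, whether or not $L$ is essentially self-adjoint.

Let $\Pi$ be the joint spectral measure of $(\Lambda,D)$ on the half-plane $\{(l,d):l\ge0\}$. Complex conjugation commutes with $\Lambda$ and with $e^{itD}$, so it acts on $\Pi$ by the reflection $d\mapsto-d$. Equation \eqref{eq:calabi} becomes
\begin{equation}\label{eq:norm}
\|\zeta\cdot m\|^2=\langle(\Lambda-D)\zeta,\zeta\rangle,\qquad\zeta\in\gc.
\end{equation}

\begin{prop}\label{prop:cone}
If $E=0$, then $\Pi$ is supported in the cone $\{|d|\le l\}$.
\end{prop}

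\begin{proof}
Let $\zeta\in\gc$ have joint spectral measure $\nu_\zeta$. Then $(1+l+|d|)\nu_\zeta$ is finite. For a trigonometric polynomial $p$, the vector $p(D)\zeta$ lies in $\gc$, so \eqref{eq:norm} gives $\int(l-d)|p(d)|^2\,d\nu_\zeta\ge0$. Approximating the indicator function of $[-n,n]$, we obtain
\[
\int_{|d|\le n}(l-d)\,d\nu_\zeta\ge0.
\]
The left side is continuous in $\zeta$ for the graph norm of $\Lambda^{1/2}$, and $\gc$ is a core for $\Lambda^{1/2}$. Hence the inequality holds on all of $\dom\Lambda^{1/2}$. This domain contains the range of $\Pi\{l<d\le n\}$, which must therefore be zero. Thus $\Pi\{l<d\}=0$, and conjugation gives $\Pi\{l<-d\}=0$.
\end{proof}

\begin{thm}\label{thm:stab}
Assume \textup{(I)}, \textup{(F)} and $E=0$. The stabilizer $\mathfrak s$ may have any dimension.
\begin{enumerate}
\item[(i)] On the closure of $\mathfrak s$ in $\hat\g_\C$, the operator $i\ad_\mu|_{\mathfrak s}$ is essentially self-adjoint and its spectrum lies in $(-\infty,0]$.
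\item[(ii)] $\mathfrak k_0=(\g_m)_\C$.
\item[(iii)] Suppose that $(\alpha_t)$ is a dense one-parameter subgroup of a compact torus acting continuously and linearly on $\g$. Then
\[
(\g_m)_\C\oplus\bigoplus_{\lambda<0}\mathfrak k_\lambda
\]
is dense in $\mathfrak s$ for the Fr\'echet topology.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:norm} and Proposition~\ref{prop:cone}, $\mathfrak s=\gc\cap\Ran\Pi\{d=l\}$. Since $\mathfrak s$ is invariant under $\alpha_t$, it is a core for the restriction of $D$ to its closure. There $-D=-\Lambda\le0$, which proves (i).

If $\xi+i\eta\in\mathfrak k_0$, then $\Lambda(\xi+i\eta)=0$, and so $\xi\cdot m=\eta\cdot m=0$. Conversely, $\xi\in\g_m$ implies $[\mu,\xi]=-Z\xi=0$. This proves (ii).

In (iii), the closed subspace $\mathfrak s$ is invariant under the torus. Each Fourier component of $\zeta\in\mathfrak s$ therefore lies in some $\mathfrak k_\lambda$, and the Fej\'er means converge to $\zeta$ in $\gc$. Now apply (i) and (ii).
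\end{proof}

\begin{example}[An infinite-dimensional stabilizer]\label{ex:sphere}
This is a variant of a momentum map of Donaldson \cite{Do}. Use cylindrical coordinates $(x,y)\in\R/2\pi\mathbb Z\times[-1,1]$ on $S^2$, with $\{f,k\}=f_yk_x-f_xk_y$. Let $\g$ be the sum of the functions of mean zero and a central line $\R z$. Let $\kappa$ be the $L^2$ product, with $z$ an orthogonal unit vector. Let $\g$ act on $C^\infty(S^2,\C)$ by $f\cdot v=\{f,v\}$ and $z\cdot v=-iv$.

For a skew-Hermitian representation, with $\omega$ equal to minus the imaginary part of the Hermitian product, the functions $\frac12\omega(v,\xi\cdot v)$ are the components of a momentum map. Adding a central constant, we get
\begin{equation}\label{eq:sphere}
J(v)=\tfrac12\Im\{v,\bar v\}+\bigl(c-\tfrac12\|v\|^2\bigr)z,
\end{equation}
which is $\ad$-equivariant because $\kappa$ is invariant. Put $\rho=\sqrt{1-y^2}$ and $v_0=\rho e^{ix}$. Then $\{v_0,\bar v_0\}=2iy$. For a suitable $c$ we have $J(v_0)=y+z$, and this element annihilates $v_0$. So $v_0$ is critical, and $v_0^k\in\mathfrak k_{-k}$ for every $k\ge1$.
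\end{example}

\section{Norm-squared of the momentum map}\label{sec:hess}

\subsection{The Hessian in the equivariant case}

Let $N$ be the orthogonal complement of $\cO$ in the Hilbert completion of $T_mM$, and write $X=X_\cO+X_N$. Distances are measured with $h$ on $T_mM$ and with $\kappa$ on $\g$.

\begin{thm}\label{thm:main}
Assume \textup{(I)}, \textup{(F)} and $E=0$. There is a real-linear map $u$ from $T_mM$ to the real vectors in $\dom\Lambda^{1/2}\cap\Ran\Pi\{|d|<l\}$ such that $\|u(X)\|=\dist(X_\cO,\g\cdot m)$ and
\begin{equation}\label{eq:main}
\tfrac12\Hess_m\|J\|^2(X)=\|\Lambda^{1/2}u(X)\|^2+\omega\bigl(X_N,(SX)_N\bigr).
\end{equation}
Consequently, for $X\in\gc\cdot m$:
\begin{enumerate}
\item[(i)] $q(X)\ge0$;
\item[(ii)] $q(X)=0$ if and only if $X$ lies in the closure of $\g\cdot m$;
\item[(iii)] if $\|\xi\cdot m\|^2\ge c\,\dist(\xi,\g_m)^2$ for all $\xi\in\g$, then $q(X)\ge c\,\dist(X,\g\cdot m)^2$.
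\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cone}, the functions $(1\pm d/l)^{1/2}$, set equal to zero at $l=0$, define bounded self-adjoint operators $c_\pm$. Conjugation interchanges $c_+$ and $c_-$, and $c_+^2+c_-^2=2$ on $H:=\Ran\Pi\{l>0\}$. So for real vectors $v,u\in H$,
\begin{equation}\label{eq:cpm}
\|c_\pm v\|=\|v\|,\qquad\langle c_-v,c_+u\rangle\in\R .
\end{equation}

\emph{Step 1: a model for $\cO$.}
By \eqref{eq:norm}, the map $\zeta\cdot m\mapsto c_-\Lambda^{1/2}\zeta$ is a well-defined complex-linear isometry. The space $\Lambda^{1/2}\g$ is dense in the real vectors of $H$. Hence this map identifies $\cO$ with $\Ran\Pi\{d<l\}$, and the closure of $\g\cdot m$ with $\{c_-v:v\in H\text{ real}\}$. It carries $P$ to $D$.

Let $x$ correspond to $X_\cO$, and put
\[
v=\Re(c_-x)=\frac{c_-x+c_+\bar x}{2},\qquad u=u(X)=\Im(c_+x)=\frac{c_+x-c_-\bar x}{2i}.
\]
Then $x=c_-v+ic_+u$, and \eqref{eq:cpm} gives $\dist(X_\cO,\g\cdot m)=\|u\|$. The projection $\Pi\{d=l\}$ annihilates both $x$ and the range of $c_-$, so it annihilates $u$. Since $u$ is real, $\Pi\{d=-l\}u=0$ as well.

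\emph{Step 2: the form $Q$.}
For $Y\in\gc\cdot m$ we have $h(SY,X_\cO)=-h(Y,(SX)_\cO)$. As $\gc\cdot m$ is a core for $P$, it follows that $X_\cO\in\dom P$ and $iPX_\cO=(SX)_\cO$. Therefore
\[
Q(X)=\langle Dx,x\rangle+\omega(X_N,(SX)_N).
\]

\emph{Step 3: the term $\|J'X\|^2$.}
By \eqref{eq:mom},
\[
\kappa(J'X,\eta)=-\Im\langle x,c_-\Lambda^{1/2}\eta\rangle
\]
for $\eta\in\g$, and by continuity for all real $\eta\in\dom\Lambda^{1/2}$. Let $\Pi_n=\Pi\{l\le n\}$, which commutes with conjugation. Put $x_n=\Pi_nx$ and $z_\pm=c_\pm\Lambda^{1/2}x_n$. Testing with real $\eta\in\Ran\Pi_n$ gives $\Pi_nJ'X=-\Im z_-$. By definition, $\Lambda^{1/2}\Pi_nu=\Im z_+$.

Every vector $z$ satisfies $2\|\Im z\|^2=\|z\|^2-\Re\langle z,\bar z\rangle$. The number $\langle z_\pm,\bar z_\pm\rangle=\langle c_+c_-\Lambda x_n,\bar x_n\rangle$ does not depend on the sign, and $\|z_+\|^2-\|z_-\|^2=2\langle Dx_n,x_n\rangle$. Hence
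\[
\|\Lambda^{1/2}\Pi_nu\|^2=\|\Pi_nJ'X\|^2+\langle Dx_n,x_n\rangle .
\]
The right side converges as $n\to\infty$, because $x\in\dom D$. So $u\in\dom\Lambda^{1/2}$, and \eqref{eq:main} follows from \eqref{eq:q} and Step~2.

For $X\in\gc\cdot m$ we have $X_N=0$. This gives (i), and also (ii) because $u\perp\ker\Lambda$. The hypothesis of (iii) extends by continuity to $\|\Lambda^{1/2}\eta\|^2\ge c\,\dist(\eta,\g_m)^2$ for real $\eta\in\dom\Lambda^{1/2}$. Since $\g_m\subset\ker\Lambda$, we have $\dist(u,\g_m)=\|u\|$, and (iii) follows.
\end{proof}

The constant in (iii) cannot be increased in general. If $-L\xi=c\xi$ with $c>0$ and $[\mu,\xi]=0$, then $X=j(\xi\cdot m)$ has $u(X)=\sqrt c\,\xi$, and equality holds.

Knowing the kernel gives a nonlinear statement that requires neither a complexified group nor integrability of $j$.

\begin{coro}
In the setting of Theorem~\ref{thm:main}, suppose that the action comes from a Lie group $G$ which preserves $\|J\|^2$ and an almost complex structure extending $j$. Suppose that $\g\cdot m$ is closed in $\gc\cdot m$ for the norm of $h$. Let $\gamma$ be a smooth curve with $\gamma(0)=m$ and $\dot\gamma(t)=\zeta(t)\cdot\gamma(t)$, where $\zeta$ is a smooth curve in $\gc$. Then either
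\[
\|J(\gamma(t))\|^2=\|\mu\|^2+ct^{2k}+O(t^{2k+1})\qquad\text{for some }c>0,\ k\ge1,
\]
or for each $k$ there is a smooth curve $a$ in $G$, with $a(0)=e$, such that $a(t)\cdot\gamma(t)$ agrees with $m$ to order $k$ at $t=0$.
\end{coro}

\begin{proof}
In a chart centered at $m$, suppose that $\gamma(t)=t^kX+O(t^{k+1})$. This holds for $k=1$. Then $\dot\gamma(t)=\zeta(t)\cdot m+O(t^k)$, so $k!\,X=\zeta^{(k-1)}(0)\cdot m\in\gc\cdot m$. If $X\notin\g\cdot m$, the first alternative holds with $c=q(X)>0$. If $X=\xi\cdot m$, choose a curve $b$ in $G$ with $b(0)=e$ and $\dot b(0)=-\xi$. The curve $b(t^k)\cdot\gamma(t)$ satisfies an equation of the same type, has the same values of $\|J\|^2$, and is $O(t^{k+1})$. Continue by induction.
\end{proof}

Positivity holds for convex functions other than the norm-squared, even degenerate ones. In the next statement no inner product on $\g$ is given.

\begin{coro}\label{cor:convex}
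Let $J\colon M\to\g^*$ be a momentum map with values in a locally convex space in continuous duality with $\g$. Let $f$ be smooth near $J(m)$, with $df_{J(m)}=\langle\cdot,\mu\rangle$ for some $\mu\in\g$ and with $d^2f_{J(m)}\ge0$. Suppose that $f\circ J$ is $\g$-invariant and has a critical point at $m$, and that \textup{(I)} and \textup{(F)} hold for $\mu$. Then $\Hess_m(f\circ J)\ge0$ on $\gc\cdot m$.
\end{coro}

\begin{proof}
Again $\mu\cdot m=0$, and $\Hess_m(f\circ J)(X)=d^2f_{J(m)}(J'X,J'X)+Q(X)$. By invariance, $\g\cdot m$ lies in the kernel of this Hessian. So its value at $X\in\gc\cdot m$ is at least $-Q_-(X-\xi\cdot m)$ for every $\xi\in\g$. Now apply Lemma~\ref{lem:hilbert}, whose proof does not involve $\kappa$.
\end{proof}

\begin{remark}
Suppose in addition that $J$ is equivariant, that $f$ is invariant under the coadjoint action, and that $d^2f_{J(m)}(\beta,\beta')=\langle\beta,B\beta'\rangle$ for a topological isomorphism $B\colon\g^*\to\g$. Then $\tilde J=\mu+B(J-J(m))$ is a momentum map for the inner product $\langle B^{-1}\cdot,\cdot\rangle$, and $\frac12\|\tilde J\|^2$ has the same Hessian at $m$ as $f\circ J$. Differentiating $df_\beta(\xi\cdot\beta)=0$ at $\beta=J(m)$ gives $B(\xi\cdot J(m))=[\xi,\mu]$. So $\tilde J$ is equivariant at $m$, and all of Theorems~\ref{thm:stab} and~\ref{thm:main} applies to $f\circ J$.
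\end{remark}

\subsection{The Morse index in the non-equivariant case}

We now allow $E\ne0$. The index $\ind$ of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite.

\begin{thm}\label{thm:index}
Assume \textup{(I)} and \textup{(F)}.
\begin{enumerate}
\item[(i)] We have $\ind(q|_{\gc\cdot m})\le\ind(-\Delta)$. In particular, $\Delta\le0$ implies $q\ge0$ on $\gc\cdot m$.
\item[(ii)] Suppose that the $\alpha_t$ are uniformly bounded for the norm of $\kappa$, and that $\mathfrak s$ is finite-dimensional and equal to the orthogonal complement of $C^+\gc$ in $\hat\g_\C$. Put
\[
\mathfrak k_+=\bigoplus_{\lambda>0}\mathfrak k_\lambda,\qquad\mathfrak n=\g_m+\Re\mathfrak k_+,\qquad R(\xi)=\|\pr_{\mathfrak n}E\xi\|^2-\Delta(\xi),
\]
where $\pr_{\mathfrak n}$ is the orthogonal projection onto $\mathfrak n$. Then
\[
\ind(q|_{\gc\cdot m})=\ind R.
\]
In particular, $q\ge0$ on $\gc\cdot m$ if and only if $R\ge0$ on $\g$.
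\end{enumerate}
\end{thm}

The condition on $\mathfrak s$ holds when $C^+$ is an elliptic operator on a closed manifold. The bound on $\alpha_t$ holds when $\kappa$ is equivalent to a $\mu$-invariant inner product.

\begin{proof}
(i) Let $V\subset\gc\cdot m$ be finite-dimensional, with $q(X)\le-2\varepsilon\|X\|^2$ on $V$. Take $\xi=\xi(X)$ from Lemma~\ref{lem:hilbert} and put $Y=X-\xi\cdot m$. By Lemma~\ref{lem:square},
\begin{equation}\label{eq:upper}
\|J'Y+E\xi\|^2-\Delta(\xi)\le q(X)+Q_-(Y)\le-\varepsilon\|X\|^2 .
\end{equation}
So $X\mapsto\xi(X)$ is injective, and $-\Delta$ is negative definite on its image.

(ii) \emph{Upper bound.}
For $\zeta\in\mathfrak k_\lambda$ we have $(\zeta+\bar\zeta)\cdot m=\bar\zeta\cdot m$ and $P(\bar\zeta\cdot m)=\lambda\,\bar\zeta\cdot m$. So $\mathfrak n\cdot m=\overline{\mathfrak k_+}\cdot m$ is a finite-dimensional complex subspace of the positive spectral subspace of $P$. In the proof of (i), add to $\xi(X)$ an element of $\mathfrak n$, linear in $X$, so that $Y$ becomes orthogonal to $\mathfrak n\cdot m$. This does not change $Q_-(Y)$. Now \eqref{eq:mom} gives $J'Y\perp\mathfrak n$, so the left side of \eqref{eq:upper} is at least $R(\xi)$. Hence $\ind(q|_{\gc\cdot m})\le\ind R$.

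\emph{Lower bound.}
Let $\mathfrak r$ be the set of $\beta$ in the completion $\hat\g$ for which there are $Y_n\in\gc\cdot m$ with $J'Y_n\to\beta$ and $Q_+(Y_n)\to0$. It is a closed subspace. We claim that
\begin{equation}\label{eq:claim}
\mathfrak r^\perp\subset\mathfrak n .
\end{equation}

By the theorem of Sz.-Nagy, the extension of $\alpha_t$ to $\hat\g_\C$ is similar to a unitary group. We write $\alpha_t=e^{itD}$, where $D$ is similar to a self-adjoint operator and so has a bounded Borel functional calculus. In particular, $\mathfrak s=\bigoplus_\lambda\mathfrak k_\lambda$ with $\lambda$ real, and $D=-\lambda$ on $\mathfrak k_\lambda$.

By \eqref{eq:calabi} and the unitarity of $U_t$, we have $C^+\alpha_t=\alpha_{-t}^*C^+$ on $\gc$. Hence $C^+p(D)=p(D)^*C^+$ for every real-valued trigonometric polynomial $p$. Let $\chi$ be the indicator function of $(-\infty,0]$, and fix $\zeta\in\gc$. The operator $D^*$ is also similar to a self-adjoint operator. So we can choose real trigonometric polynomials $p_n$ with
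\[
p_n\to\chi\ \text{ in }L^2\bigl((1+|\lambda|)\nu_{\zeta\cdot m}\bigr),\qquad p_n(D)^*C^+\zeta\to\chi(D)^*C^+\zeta .
\]
Put $Y_n=(p_n(D)\zeta)\cdot m=p_n(P)(\zeta\cdot m)$. Then $Q_+(Y_n)\to0$, and \eqref{eq:calabi} gives $J'Y_n\to\Im\chi(D)^*C^+\zeta$. This limit therefore lies in $\mathfrak r$.

Let $\rho\in\mathfrak r^\perp$. We have shown that $\Im\langle C^+\zeta,\chi(D)\rho\rangle=0$ for all $\zeta$. Replacing $\zeta$ by $i\zeta$, we see that $\chi(D)\rho$ is orthogonal to $C^+\gc$, so it lies in $\mathfrak s$. Thus
\[
\rho_0:=1_{\{0\}}(D)\rho\in\mathfrak k_0,\qquad\rho_+:=1_{(-\infty,0)}(D)\rho\in\mathfrak k_+ .
\]
Conjugation commutes with $\alpha_t$ and hence reverses the spectral parameter. Since $\rho$ is real, $\rho_0$ is real and $\rho=\rho_0+\rho_++\bar\rho_+$. A real element of $\mathfrak s$ lies in $\g_m$. This proves \eqref{eq:claim}.

Now let $R$ be negative definite on a finite-dimensional subspace $V\subset\g$, and let $\varepsilon>0$. By \eqref{eq:claim}, $(1-\pr_{\mathfrak n})E\xi\in\mathfrak r$ for all $\xi\in\g$. Working on a basis, we find a linear map $Y\colon V\to\gc\cdot m$ with
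\[
\|J'Y(\xi)+(1-\pr_{\mathfrak n})E\xi\|\le\varepsilon\|\xi\|,\qquad Q_+(Y(\xi))\le\varepsilon\|\xi\|^2 .
\]
Lemma~\ref{lem:square} gives $q(Y(\xi)+\xi\cdot m)\le R(\xi)+O(\varepsilon)\|\xi\|^2$. For small $\varepsilon$ this is negative for all $\xi\ne0$ in $V$. Hence $\ind(q|_{\gc\cdot m})\ge\dim V$.
\end{proof}

\subsection{Positivity can fail without a flow}\label{sec:counter}

Positivity of the Hessian is not a formal consequence of the algebraic identities alone.

\begin{thm}\label{thm:counter}
There exist a Fr\'echet Lie algebra $\g$ with an invariant inner product, a linear action of $\g$ on a symplectic Fr\'echet space $M$ with an $\ad$-equivariant momentum map $J\colon M\to\g$, a constant compatible complex structure $j$, and a critical point $m$ of $\|J\|^2$, such that $j$ is $\g_m$-invariant and the Hessian takes a negative value on $\gc\cdot m$.
\end{thm}

\begin{proof}
\emph{Step 1: two operators on an interval.}
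Let $\cS$ be the space of real smooth functions of $x\in\R$ that vanish outside $[0,\pi]$. Write $(\cdot,\cdot)$ for the $L^2$ product and $\partial=d/dx$. Put
\[
\ell=\frac{1-\partial^2}{\sqrt8},\qquad A=\ell+i\partial=\frac{(-i\partial-\sqrt2)^2-1}{\sqrt8}.
\]
Wirtinger's inequality, applied to $e^{-i\sqrt2x}e(x)$, shows that $(Ae,e)>0$ for $0\ne e\in\cS_\C$. The inequality is strict because $\sin x$ is not flat at the endpoints. On the other hand, $\varphi=\sin^2x$ lies in $H_0^2(0,\pi)$ and satisfies
\[
\|\ell\varphi\|^2=\frac{27\pi}{64}<\frac\pi2=\|\varphi'\|^2 .
\]
By density, we can fix $\varphi_0\in\cS$ and $\varepsilon>0$ with
\begin{equation}\label{eq:bad}
\|(\ell+\varepsilon)\varphi_0\|<\|\varphi_0'\|.
\end{equation}

\emph{Step 2: the action.}
We restrict Example~\ref{ex:sphere} to $\Omega=[0,\pi]\times[-1,1]$. Let $\cF$ be the space of real smooth functions on $\R^2$ that vanish outside $\Omega$. Put
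\[
\g=\cF\oplus\R y\oplus\R z,\qquad V_1=\C v_0\oplus\cF_\C,
\]
with the bracket, the action and the $L^2$ products as before, now taken over $\Omega$. Multiplication by any real power of $\rho$ preserves $\cF$. Integration by parts is valid whenever one factor lies in $\cF_\C$. It shows that $\kappa$ is invariant, that the action is skew-Hermitian, and that \eqref{eq:sphere} is a momentum map. The only identities not covered by this argument involve $y$ and $v_0$ alone. They follow from $\{y,v_0\}=iv_0$ and $\frac12\int_\Omega\rho^2=\int_\Omega y^2$.

Let $V_2=\cS_\C\oplus\cS_\C$, with squared Hermitian norm $(Ae_0,e_0)+\varepsilon\|e_1\|^2$. Let $z$ act on $V_2$ by $\partial$, and let $\cF\oplus\R y$ act trivially. On $M=V_1\oplus V_2$, let $\omega$ be minus the imaginary part of the Hermitian product. Adding $\frac12\omega(e,\partial e)z$ to \eqref{eq:sphere} gives an $\ad$-equivariant momentum map on $M$.

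Put $m=(v_0,0)$ and choose $c$ so that $\mu=y+z$. Then $m$ is critical, $S=(\partial-i)\oplus\partial$, and $J'$ vanishes on $V_2$. If $f+ay+bz$ fixes $m$, then $a=b$ and $\{f,v_0\}=0$. The latter gives $f_y=0$, and so $f=0$. Thus $\g_m=\R\mu$.

\emph{Step 3: the complex structure.}
Choose a real function $\psi\in C_c^\infty(-1,1)$ with $\int\psi=0$ and $\|\psi'\|=1$, viewed as a function of $y$. Define $\iota_k\colon\cS^2\to V_k$ by
\[
\iota_1(\varphi,p)=\{\varphi\psi',v_0\}-p\psi\rho^{-2}v_0,\qquad\iota_2(\varphi,p)=(\varphi,\ \varphi-ip/\varepsilon).
\]
Both maps intertwine $\partial$ with $S$. For real $w\in\cF$ one computes $\Im\{wv_0,\bar v_0\}=-(\rho^2w)_y$. Together with equivariance and $\int\psi=0$, this gives
\begin{equation}\label{eq:Jiota}
J'\iota_1(\varphi,p)=(p-\varphi')\psi'.
\end{equation}
Both maps pull $\omega$ back to the non-degenerate form
\[
\varpi\bigl((\varphi,p),(\tilde\varphi,\tilde p)\bigr)=(p-\varphi',\tilde\varphi)-(\varphi,\tilde p).
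\]
For $\iota_2$ this is immediate. For $\iota_1$ it follows from \eqref{eq:mom}, \eqref{eq:Jiota} and the fact that the vectors $wv_0$, with $w$ real, span an isotropic subspace.

For $X\in M$ we can write $\omega(X,\iota_k(\tilde\varphi,\tilde p))=(r,\tilde\varphi)+(s,\tilde p)$, with $r,s\in\cS$ depending continuously and linearly on $X$. For $X\in\cF_\C\oplus V_2$ this is integration by parts. For $X\in\C v_0$ we have $r=s=0$, because $\int\psi=\int y\psi'=0$. So $\pi_kX=(-s,\,r-s')$ defines continuous maps $\pi_k\colon M\to\cS^2$ with $\varpi(\pi_kX,\cdot)=\omega(X,\iota_k\,\cdot)$. They intertwine $S$ with $\partial$, and $\pi_k\iota_l=\delta_{kl}$. Consequently
\[
\Psi=1+(\iota_2-\iota_1)(\pi_1-\pi_2)
\]
exchanges $\iota_1$ and $\iota_2$ and fixes the symplectic complement of their images. It is a symplectic involution commuting with $S$. Hence $j=\Psi\circ i\circ\Psi$ is a compatible complex structure which is invariant under $\g_m$.

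\emph{Step 4: a negative direction.}
Let $\xi=\varphi_0\psi'$ and $X=j(\xi\cdot m)$. Since $\xi\cdot m=\iota_1(\varphi_0,0)$, we have $X=\Psi Y$ with $Y=i\,\iota_2(\varphi_0,0)\in V_2$. So $X\equiv\iota_1\pi_2Y$ modulo $V_2$. Moreover,
\[
\omega\bigl(Y,\iota_2(\tilde\varphi,0)\bigr)=-\bigl((\ell+\varepsilon)\varphi_0,\tilde\varphi\bigr).
\]
By \eqref{eq:Jiota}, therefore, $J'X=-((\ell+\varepsilon)\varphi_0)\psi'$. Since $j$ commutes with $S$, equation \eqref{eq:Q} gives $Q(X)=Q(\xi\cdot m)=-\|\varphi_0'\|^2$. By \eqref{eq:q} and \eqref{eq:bad},
\[
q(X)=\|(\ell+\varepsilon)\varphi_0\|^2-\|\varphi_0'\|^2<0. \qedhere
\]
\end{proof}

\section{Application: K\"ahler geometry}\label{sec:kaehler}

We recall the setting of \cite[\S5]{DR}. Let $(M,\omega)$ now be a closed connected symplectic manifold, and let $\mathcal I$ be the space of compatible almost complex structures. The symplectomorphism group has an exponential map. It acts on $\mathcal I$ and preserves the symplectic form $\frac14\int\operatorname{tr}(AjB)\,d\mathrm{vol}$ and a compatible complex structure. Its Lie algebra is $\g=\mathfrak X(M,\omega)$.

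Fix $j_0\in\mathcal I$, with metric $g_0$. Every $\xi\in\g$ is uniquely a sum $X_F+\xi^h$, where $F$ has mean zero and the $1$-form $\omega(\xi^h,\cdot)$ is $g_0$-harmonic. The inner product on $\g$ is given by
\[
\kappa_{j_0}(\xi,\xi)=\int_M\bigl(\tfrac12F^2+g_0(\xi^h,\xi^h)\bigr)\,d\mathrm{vol}.
\]
Relative to it there is a momentum map
\[
\cJ(j)=-X_{\bar S_j}+\cJ^h(j).
\]
Here $\bar S_j$ is the normalized Chern scalar curvature. The harmonic part $\cJ^h(j)$ compares the Chern connections of $j$ and $j_0$, and $\cJ^h(j_0)=0$. Critical points of $\|\cJ\|^2$ are called \emph{$j_0$-extremal}. The component of $C^+$ that maps Hamiltonians to Hamiltonians is an elliptic operator of order four; see \cite[\S5.3]{DR} and \cite{HZ}.

\begin{thm}\label{thm:kaehler}
Let $j$ be $j_0$-extremal. If $\cJ^h(j)=0$, then the Hessian of $\|\cJ\|^2$ is positive semi-definite on $\gc\cdot j$. If $\cJ^h(j)\ne0$, then its restriction to $\gc\cdot j$ has infinite index.
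\end{thm}

\begin{proof}
Conditions (I) and (F) hold. Write $\mu=\cJ(j)=\mu_0+\mu^h$, with $\mu_0$ Hamiltonian and $\mu^h$ harmonic. The scalar curvature is natural under all symplectomorphisms, so the Hamiltonian part of $T_j\cJ(\xi\cdot j)$ is $[\xi,\mu_0]$. The bracket of two symplectic vector fields is Hamiltonian. Hence the Hamiltonian part of $E\xi$ is $[\mu^h,\xi]$, and
\[
\Delta(\xi)=\kappa_{j_0}([\mu^h,\xi],[\mu,\xi]),\qquad\Delta(X_F)=\tfrac12\int_M\mu^h(F)\,\mu(F)\,d\mathrm{vol}.
\]
If $\mu^h=0$, the claim follows from Theorem~\ref{thm:index}(i).

Suppose that $\mu^h\ne0$. By the Hodge decomposition, $\int g_0(\mu,\mu^h)=\int g_0(\mu^h,\mu^h)>0$. So $g_0(\mu,\mu^h)>0$ at some point. Choose a function $\phi$ whose differential at that point is $g_0(\mu,\cdot)$. Then $\mu(\phi)\mu^h(\phi)>0$ on a neighborhood $U$. For $0\ne b\in C_c^\infty(U)$ and $F=b\cos(k\phi)$,
\[
\Delta(X_F)=\frac{k^2}{2}\int_Mb^2\sin^2(k\phi)\,\mu(\phi)\mu^h(\phi)\,d\mathrm{vol}+O(k),
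\]
which is positive for large $k$. Functions with disjoint supports are $\Delta$-orthogonal, so $\ind(-\Delta)=\infty$. The form $R$ differs from $-\Delta$ by a form of finite rank. It therefore remains only to check the hypotheses of Theorem~\ref{thm:index}(ii).

The flow of $\mu$ preserves $j$, and hence the inner product $\kappa_j$ defined using $j$ in place of $j_0$. The two inner products agree on Hamiltonian vector fields, and the two harmonic complements differ by a linear map on a finite-dimensional space. So they are equivalent, and the $\alpha_t$ are uniformly bounded.

Finally, let $X_F+\xi^h\in\hat\g_\C$, with $F\in L^2$, be orthogonal to $C^+\gc$. Testing against $C^+X_G$ for smooth $G$ shows that $F$ is a weak solution of an elliptic equation whose right side is smooth and linear in $\xi^h$. Hence $F$ is smooth, and these elements form a finite-dimensional space. By the symmetry of $C^+$, this space is $\ker C^+=\mathfrak s$.
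\end{proof}

\begin{example}[An unstable flat metric]
The second case occurs. Let $M=T^2\times T^2$, with coordinates $(x_1,y_1,x_2,y_2)$, and let $j$ be the standard flat structure. The constant compatible complex structures on $T^2$ form a hyperbolic plane; let $c(x_1)$ be a smooth embedded loop in it. Let $j_0$ be standard on the first factor and equal to $c(x_1)$ on the second.

The $g_0$-dual of a constant $1$-form depends only on $x_1$ and has constant $\partial_{x_1}$-component, so it is divergence-free. Thus the harmonic elements of $\g$ are the constant vector fields. Since $\bar S_j=0$, the field $\cJ(j)=\cJ^h(j)$ is constant and preserves $j$. So $j$ is $j_0$-extremal.

Contract the loop $c$ to the standard structure, and integrate \eqref{eq:mom} with $\xi=\partial_{x_1}$ along the resulting path from $j_0$ to $j$. This shows that $\kappa_{j_0}(\cJ^h(j),\partial_{x_1})$ is a non-zero multiple of the area enclosed by $c$. Hence the flat metric has infinite index along its complexified orbit.
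\end{example}

\section{Application: Yang--Mills}\label{sec:ym}

Essential self-adjointness already fails on a surface with boundary. Let $\Sigma$ be a compact connected oriented Riemannian surface with non-empty boundary. Consider a principal bundle over $\Sigma$ with compact structure group and an invariant inner product on its Lie algebra. Let $A_0$ be a Yang--Mills connection with $\mu=-{*F_{A_0}}\ne0$, so that $\mu$ is parallel.

Let $\cF$ be the space of sections of the adjoint bundle that vanish to infinite order on $\partial\Sigma$, and put $\g=\cF\oplus\R\mu$, with the $L^2$ product. Let $M$ be the affine space of connections that agree with $A_0$ to infinite order on $\partial\Sigma$. Give it the Atiyah--Bott symplectic form and the complex structure $*$. No boundary terms arise, so $J(A)=-{*F_A}$ is an $\ad$-equivariant momentum map, as in \cite[\S7]{DR}. Condition (I) is gauge invariance of $*$, and (F) holds with the pointwise flow $e^{t\ad_\mu}$.

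At $A_0$, the operator $-C^+$ is $d_{A_0}^*d_{A_0}$ plus a Hermitian term of order zero. The equation $(C^+-i)s=0$ has a smooth solution for arbitrary smooth Dirichlet data. All these solutions are orthogonal to $(C^++i)\cF_\C$, and orthogonality to $(C^++i)\mu$ is one more linear condition. So $C^+$ has infinite deficiency, and the positivity theorem of \cite{DR} does not apply. Theorem~\ref{thm:main} does, and gives the following.

\begin{coro}
Let $c>0$ be the first Dirichlet eigenvalue of $d_{A_0}^*d_{A_0}$. Then
\[
\tfrac12\Hess_{A_0}\|F_A\|^2(X)\ge c\,\dist(X,\g\cdot A_0)^2\qquad\text{for all }X\in\gc\cdot A_0 .
\]
\end{coro}

\begin{proof}
For $\xi=\phi+t\mu$ with $\phi\in\cF$ we have $\|d_{A_0}\xi\|^2=\|d_{A_0}\phi\|^2\ge c\|\phi\|^2\ge c\,\dist(\xi,\g_{A_0})^2$. Apply Theorem~\ref{thm:main}(iii).
\end{proof}

\appendix
\section{Notation and conventions}

\noindent\textbf{Actions and signs.}
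We use the conventions of \cite{DR}. Fundamental vector fields satisfy $[\xi^*,\eta^*]=-[\xi,\eta]^*$. The map $J$ is $\ad$-equivariant if $T_xJ(\xi\cdot x)=[\xi,J(x)]$ for all $x$ and $\xi$. The complexified action is $(\xi+i\eta)\cdot m=\xi\cdot m+j(\eta\cdot m)$. Hermitian products are linear in the first argument, and $h=\omega(\cdot,j\cdot)-i\omega$. A symmetric bilinear form and its quadratic form are denoted by the same letter. We write $\hat\g$ for the completion of $\g$ with respect to $\kappa$, and $\Re$, $\Im$ refer to $\hat\g_\C=\hat\g\oplus i\hat\g$.

\smallskip
\noindent\textbf{Spectral theory.}
Besides the theorems of Stone and the spectral theorem, we use four facts.
\begin{enumerate}
\item A trigonometric polynomial is a finite sum $\sum c_ke^{it_k\lambda}$ with arbitrary real $t_k$. These are dense in $L^2(\nu)$ for every finite Borel measure $\nu$ on $\R$, because a finite complex measure is determined by its Fourier transform.
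\item A dense subspace that is invariant under a strongly continuous unitary group and lies in the domain of the generator is a core for the generator \cite[\S VIII.4]{RS}.
\item The Friedrichs extension of a non-negative symmetric operator is the self-adjoint operator associated with the closure of its quadratic form \cite[\S X.3]{RS}. It therefore commutes with every unitary or antiunitary map that preserves the original domain and the form.
\item A uniformly bounded strongly continuous one-parameter group on a Hilbert space is similar to a unitary group \cite{SN}.
\end{enumerate}

\end{document}
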